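\documentclass[12pt]{extarticle}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\spn}{\operatorname{span}}

\title{\bf Edges of Positive Genus on\\ Tree Amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Tree amplituhedra in $\Gr(k,k+m)$ were conjectured to be positive geometries. We disprove this for every $m\geq5$, and in fact for all but at most four pairs $(k,m)$ with $k\geq2$ and $m\geq5$. The obstruction is an edge that lies on a curve of positive genus. It occurs for an open set of external data.
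\end{abstract}

\section{Introduction}

Amplituhedra were introduced by Arkani-Hamed and Trnka \cite{AT} to describe scattering amplitudes. They are semi-algebraic subsets of Grassmannians that generalize cyclic polytopes. This paper concerns their boundaries and uses no physics.

\begin{definition}[Amplituhedron]
Let $Z$ be a real $n\times(k+m)$ matrix with positive maximal minors, $n\geq k+m$. The \emph{tree amplituhedron} $\A_{n,k,m}(Z)\subset\Gr(k,k+m)$ is the image of the nonnegative Grassmannian $\Gr(k,n)_{\geq0}$ under $C\mapsto CZ$.
\end{definition}

A positive geometry is a semi-algebraic set carrying a unique differential form whose residues are, recursively, the forms of its faces. Amplituhedra were conjectured to be positive geometries in \cite[Conjecture 6.3]{ABL} and \cite[Conjecture 2]{Lam}. This holds for $k=1$ and for $n=k+m$. For generic $Z$, Ranestad, Sinn and Telen proved it for $k=m=2$ \cite{RST}, and Koefler, Pavlov and Sinn extended their theorem to $m=2$ and all $k$ \cite{KPS2}. Our main result shows that it extends to no $m$ beyond four.

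\begin{theorem}\label{thm:main}
Let $k\geq2$ and $m\geq5$, with $(k,m)\notin\{(2,5),(2,6),(2,8),(3,6)\}$. For every sufficiently large $n$ there is a nonempty Euclidean open set of positive matrices $Z$ for which $\A_{n,k,m}(Z)$ has an edge on a curve of positive geometric genus. These amplituhedra are not positive geometries.
\end{theorem}

An open set is Zariski dense, so assuming $Z$ generic does not rescue the conjecture. We do not decide the four excluded pairs, and we prove nothing for $m\leq4$.

The closest earlier work is \cite{KPS1}. It shows for $m=2,4$ that the Grassmannian and the algebraic boundary can form a pair of positive genus in the sense of Brown and Dupont \cite{BD}. The curves used there are residual, and by \cite{KPS2} they do not obstruct the conjecture for $m=2$. Our curves contain edges of the amplituhedron itself. We borrow from \cite{KPS1} the use of adjunction on intersections of Schubert divisors. The facets we meet lie on Chow--Lam hypersurfaces \cite{PS}. Nonlinear facets were known to occur for $m=6$, see \cite[Section 6]{MP}.

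The idea is to find a critical point of $C\mapsto CZ$ on a positroid cell where the image bends outwards. We cancel this bending by placing rows of $Z$ along convex arcs. Then $km-1$ facets pass through one point, near which the amplituhedron is a \emph{union} of half-spaces. The facets can be moved almost independently, and this forces their common curve to have positive genus.

Section \ref{sec:2} fixes conventions and gives the passage from $k$ to $k+1$. Section \ref{sec:3} describes the amplituhedron near a facet. In Section \ref{sec:4} we obtain edges of positive genus from \emph{reflex points}, and in Section \ref{sec:5} we obtain reflex points from critical points that we call \emph{folds}. Section \ref{sec:6} constructs folds and proves Theorem \ref{thm:main}.

\section{Amplituhedra and positive geometries}\label{sec:2}

Let $X$ be an irreducible projective variety over $\R$, and let $X_{\geq0}\subset X(\R)$ be semi-algebraic and the closure of its interior. For an irreducible component $D$ of the Zariski closure of $\partial X_{\geq0}$, let $D_{\geq0}$ be the closure of the interior of $D\cap\partial X_{\geq0}$ in $D(\R)$. The pairs $(D,D_{\geq0})$, and all pairs obtained by repeating this step, are the \emph{faces} of $X_{\geq0}$. One-dimensional faces are \emph{edges}.

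\begin{definition}[\cite{ABL}, see also \cite{KPS2}]
The pair $(X,X_{\geq0})$, with oriented interior, is a \emph{positive geometry} if each $(D,D_{\geq0})$ is one, and exactly one rational top form on $X$ has simple poles along the $D$, no other poles, and the forms of the $(D,D_{\geq0})$ as residues. The form of a point is $\pm1$.
\end{definition}

On a singular curve we take poles and residues on the normalization. Adding a holomorphic form changes neither, so uniqueness fails in positive genus. Hence \emph{every edge of a positive geometry lies on a rational curve}.

Put $d=k+m$. A matrix of full rank is \emph{nonnegative} if its nonzero maximal minors have the same sign, and \emph{positive} if moreover none vanishes. A matrix is \emph{TN} (\emph{TP}) if its minors of all sizes are $\geq0$ ($>0$). We use the following facts, see \cite{Kar}. TP matrices are dense among TN matrices. A vector in the row space of a nonnegative $k\times n$ matrix has at most $k-1$ sign changes. If $Z$ is positive, a nonzero vector $u$ with $uZ=0$ has at least $d$ sign changes.

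We write $Z_i$ for the rows of $Z$ and $c_i$ for the columns of $C$, so that $CZ=\sum c_i\otimes Z_i$. Nonnegativity is preserved by shifting columns cyclically, with $c_{i+n}=(-1)^{k-1}c_i$. The \emph{cell} of $C$ is the set of nonnegative matrices with the same vanishing maximal minors. It is a manifold, and near $C$ it consists of all matrices with the same ranks on cyclic intervals of columns \cite{Pos,KLS}. For a $k\times d$ matrix $Y$ of rank $k$, the \emph{fiber} is
\[ \F_Z(Y)=\{C \text{ nonnegative}: CZ=Y\}. \]
It is compact if $Z$ is positive. We also write $Y$ for the row space of $Y$.

\begin{lemma}\label{lem:face}
Let $Z$ be a positive $(n+1)\times(d+1)$ matrix, and let $Z/Z_1$ consist of its other rows modulo $Z_1$. Then $\A_{n,k,m}(Z/Z_1)$ is a face of $\A=\A_{n+1,k+1,m}(Z)$.
\end{lemma}
\begin{proof}
For $j\leq m$ let $X_j=\{Y: Y\cap\spn(Z_1,\dots,Z_j)\neq0\}$, and let $X_{m+1}$ be the Grassmannian. Suppose $j\leq m$, $C$ is nonnegative, and $\xi CZ=uZ$ with $u$ supported on $[j]$. Then $\xi C-u$ has at most $k+j\leq d$ sign changes, so it is zero. Thus $X_j\cap\A$ is the image of the nonnegative part of the Schubert variety of row spaces containing a vector supported on $[j]$. That variety dominates $X_j$, and its nonnegative part is the closure of a Zariski dense cell. So $X_j\cap\A$ is the closure of its interior in $X_j(\R)$.

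We check that $X_{j-1}\cap\A$ lies in the boundary of $X_j\cap\A$. For $j=m+1$ this holds because $\det(Y,Z_1,\dots,Z_m)$ has weakly constant sign on $\A$, by Cauchy--Binet. For $j\leq m$, a general $Y\in X_{j-1}\cap\A$ meets $\spn(Z_1,\dots,Z_j)$ in a single line, spanned by a nonnegative combination $y$ of $Z_1,\dots,Z_{j-1}$. Replace $y$ by $y-\varepsilon Z_j$. A preimage of the new point would contain, up to scale, a unique vector supported on $[j]$, with entries of both signs. This is impossible, since these entries are proportional to maximal minors. By induction each $(X_j,X_j\cap\A)$ is a face. The case $j=1$ is the claim.
\end{proof}

We will replace $Z$ by matrices $GZ$ with $G$ TN. These need not be positive, so we must bound their fibers.

\begin{lemma}\label{lem:bound}
Let $Z$ be positive and $C\in\F_Z(Y)$. Let $R$ be an interval with $|R|\leq m-1$ such that the columns of $C$ outside $R$ span $\R^k$. Let $G$ be TN, and let $I$ be an interval of its rows, all supported in $R$. Suppose that some column $i$ of $G$ is $\geq\eta>0$ on $I$ and zero elsewhere. Then the columns $c'_x$, $x\in I$, of all $C'\in\F_{GZ}(Y)$ are bounded. The bound depends only on $\eta,Y,Z$, locally uniformly in $Z$.
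\end{lemma}
\begin{proof}
If $\tilde C\in\F_Z(Y)$ and $\xi\tilde C$ is supported on $R$, then $\xi(C-\tilde C)$ has at most $k+|R|<d$ sign changes. So it vanishes, and $\xi=0$. Hence $\tilde C=C'G$, which lies in the compact set $\F_Z(Y)$, has a basis of columns outside $R$ with determinant bounded away from zero. Since $G$ is TN, columns of $\tilde C$ left (right) of $R$ involve only the $c'_y$ with $y$ left (right) of $I$. By Cauchy--Binet, each coordinate of $c'_x$ in our basis has a weak sign independent of $x\in I$. So there is no cancellation in the bounded vector $\tilde c_i=\sum_{x\in I}G_{xi}c'_x$.
\end{proof}

\section{Facet points}\label{sec:3}

Let $C$ be nonnegative, with cell $\Pi$ and tangent space $T=T_C\Pi$. Let $\pi$ be the nearest point projection onto $\Pi$. We write $\gtrsim$ for an inequality up to a positive constant. A linear form $\omega$ vanishing on $T$ is \emph{sharp} if $\omega(C'-\pi C')\gtrsim\dist(C',\Pi)$ for all nonnegative $C'$ near $C$. The mean value theorem and compactness of the unit sphere give the following properties.
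\begin{itemize}
\item[(S1)] If $\omega$ is sharp, then $\Psi(C')\gtrsim\dist(C',\Pi)$ for nonnegative $C'$ near $C$, uniformly over smooth $\Psi$ that vanish on $\Pi$ and have differential close to $\omega$. Conversely, this inequality for one such $\Psi$ with $d_C\Psi=\omega$ implies sharpness. So sharpness is an open condition on $C\in\Pi$ and $\omega$.
\item[(S2)] If $\omega$ is sharp, $v\notin T$, and $C+sv$ is nonnegative for small $s>0$, then $\omega(v)>0$.
\item[(S3)] Normalize the minors $p_I$ to be $\geq0$ at $C$. If $\omega(v)>0$ for all $v\notin T$ satisfying $dp_I(v)\geq0$ whenever $p_I(C)=0$, then $\omega$ is sharp.
\end{itemize}

\begin{definition}
Let $Z$ and $C$ be nonnegative, with $Y=CZ$ of rank $k$. We call $(Z,C)$ \emph{supported} if $TZ\subset\R^{k\times d}$ is a hyperplane $\ker\ell$ and $\omega(v)=\ell(vZ)$ is sharp. Put $V=\{v\in T:vZ=0\}$. If $V=0$, we call $C$ a \emph{facet point}.
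\end{definition}

Define covectors $w_i$ by $c\cdot w_i=\ell(c\otimes Z_i)$. The \emph{Hessian} is the quadratic form $H$ on $V$ with $\omega(C(s)-C)=H(v)s^2+O(s^3)$ for curves $C(s)\subset\Pi$ through $C$ with velocity $v$.

A \emph{pair} is a set $\{i,i+1\}$ with $c_i=(1-a)c$ and $c_{i+1}=ac$, where $c\neq0$ and $0<a<1$. The \emph{ratio} $a$ is a function on $\Pi$, and $da$ is the \emph{slide} of the pair. To \emph{merge} the pair is to replace its columns by $c$ and its rows by $(1-a)Z_i+aZ_{i+1}$. If we merge disjoint pairs whose slides are independent on $V$, the result is again supported, with the same $\ell$. The space $V$ is replaced by the common kernel of these slides.

If $C_j$ is a facet point and $Z'$ is near $Z$, a neighborhood of $C_j$ in its cell is mapped onto a smooth hypersurface $f_j(\,\cdot\,,Z')=0$. We choose $f_j$ analytic, with differential $\ell_j$ in the first argument at $(Y,Z)$.

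\begin{lemma}\label{lem:stable}
Let $\F_Z(Y)=\{C_1,\dots,C_M\}$ consist of facet points. Let $(Y',Z')$ be near $(Y,Z)$, with $Z'$ nonnegative, in a family with uniformly bounded fibers. (Boundedness is automatic if $Z$ is positive.)
\begin{enumerate}
\item If all $f_j(Y',Z')$ vanish, then $\F_{Z'}(Y')$ consists of $M$ facet points, near the $C_j$ and in the same cells.
\item If each $C_j$ has a zero column, then $\F_{Z'}(Y')\neq\emptyset$ if and only if some $f_j(Y',Z')\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By boundedness, each $C'\in\F_{Z'}(Y')$ is near some $C_j$. Then $f_j(Y',Z')\gtrsim\dist(C',\Pi_j)$ by (S1). This gives (1) and half of (2). For the other half, fill a zero column of a point of $\Pi_j$ with $t\geq0$ times a nonzero neighbor. By (S2), the resulting map on $\Pi_j\times\R_{\geq0}$ covers the half-space $f_j\geq0$ locally.
\end{proof}

\begin{lemma}\label{lem:tune}
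Let $Z(h)$, $h\in\R^M$, be a smooth family of nonnegative matrices with uniformly bounded fibers over $Y$. Suppose that $\F_{Z(0)}(Y)$ consists of $M$ facet points and that $h\mapsto(f_j(Y,Z(h)))_j$ is a local diffeomorphism at $0$. Then the conclusion of Lemma \ref{lem:stable}(1) holds over $Y$ for positive matrices arbitrarily near $Z(0)$.
\end{lemma}
\begin{proof}
Take $G$ TP and near the identity, and solve $f_j(Y,GZ(h))=0$ for $h$. The fibers stay bounded, because $\F_{GZ(h)}(Y)\,G\subset\F_{Z(h)}(Y)$.
\end{proof}

We now replace pairs by convex arcs. Let $(Z,C)$ be supported. Fix disjoint pairs $\alpha=\{i,i+1\}$, such that deleting any one of them leaves rank $k$, and vectors $\kappa_\alpha\in\R^d$. Identify $(a,b)$ with $(1-a)Z_i+aZ_{i+1}+b\kappa_\alpha$. Form $Z'$ by replacing the two rows of each pair with a \emph{chain} of points $(a_x,b_x)$, where $0<a_1<a_2<\dots<1$. The \emph{contraction} $C''$ of a nonnegative matrix $C'$ replaces the columns of each chain by $\sum(1-a_x)c'_x$ and $\sum a_xc'_x$. Let $c_\alpha$ be the sum of these two columns.

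\begin{lemma}\label{lem:chain}
Suppose that all heights and slopes in the chains have absolute value at most $\varepsilon$, and that $C''$ is near $C$. There are convex weights $\mu_x$ on each chain, comparable to $|c'_x|$, whose barycenters $\bar p=(\bar a_\alpha,\bar b_\alpha)_\alpha$ satisfy
\begin{equation}\label{eq:chain}
C'Z'=C''Z+\textstyle\sum_\alpha\bar b_\alpha\, c_\alpha\otimes\kappa_\alpha+O(\varepsilon\dist(C'',\Pi)).
\end{equation}
Here $\bar a_\alpha$ is a smooth function of $C''$ extending the ratio. Moreover, let $\Psi(Y',a,b)$ be smooth, with $d_{Y'}\Psi=\ell$ and $d_a\Psi=0$ at the base point. Suppose $\Psi$ vanishes whenever $Y'=C''Z+\sum b_\alpha c_\alpha\otimes\kappa_\alpha$ for some $C''\in\Pi$ with ratios $a$. Then, for small $\varepsilon$,
\[ \Psi(C'Z',\bar p)\gtrsim\dist(C'',\Pi). \]
\end{lemma}
\begin{proof}
Fix $\alpha$ and a basis $J$ of columns of $C''$ outside $\alpha$. Each coordinate of $c'_x$ in this basis has a weak sign independent of $x$. The sum of the coordinates with these signs is a linear form $\lambda$ with $\lambda(c'_x)$ comparable to $|c'_x|$. Put $\mu_x=\lambda(c'_x)/\lambda(c_\alpha)$ and $S_x=\sum_{y>x}(c'_y-\mu_yc_\alpha)\in\ker\lambda$. Summation by parts gives
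\[ \sum b_xc'_x=\bar b_\alpha c_\alpha+\sum(b_{x+1}-b_x)S_x,\qquad c''_{i+1}=\bar a_\alpha c_\alpha+\sum(a_{x+1}-a_x)S_x. \]
We have $c_\alpha\wedge S_x=\sum_{y\leq x<y'}c'_y\wedge c'_{y'}$. So for each $(k-2)$-subset $J'\subset J$, the weak sign of $\det(c_\alpha,S_x,C''_{J'})$ is independent of $x$. These determinants control $|S_x|$. Therefore
\[ \sum(a_{x+1}-a_x)|S_x|\lesssim\sum_{J'}|\det(c''_i,c''_{i+1},C''_{J'})|\lesssim\dist(C'',\Pi), \]
which proves \eqref{eq:chain}. For the last claim, apply (S1) to $\Psi(C''Z+\sum b_\alpha c_\alpha\otimes\kappa_\alpha,\bar a(C''),b)$, with $b$ as a small parameter, and absorb the error term.
\end{proof}

\section{Reflex points and their edges}\label{sec:4}

A matrix $C$ \emph{uses} row $i$ of $Z$ if $c_i\neq0$. Given several matrices, a row is \emph{private} to one of them if no other uses it, and \emph{shared} if at least two use it. Let $S$ be the set of shared rows, and put $M=km-1$ from now on.

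\begin{definition}
Let $Z$ be positive. We call $Y$ a \emph{reflex point} if $\F_Z(Y)$ consists of $M$ facet points $C_1,\dots,C_M$ such that
\begin{enumerate}
\item for each $j$, the columns of $C_j$ at its private rows span $\R^k$;
\item $\ell_j(\,\cdot\otimes Z_i)\neq0$ for all $j$ and all $i\in S$;
\item $(k-1)(m-|S|-1)\geq2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:genus}
If $Z$ has a reflex point, then for all $Z'$ in some nonempty open set, $\A_{n,k,m}(Z')$ has an edge on a curve of positive genus.
\end{proposition}
\begin{proof}
Put $\sigma=|S|$ and $W=\spn(Z_i:i\in S)$. By (1), a small change of $Y$ can be compensated by moving private rows. So we may assume that $Y$ lies in $U=\{Y:Y\cap W=0\}$. Let $\mathcal H\subset\mathrm{GL}_d$ be the group that fixes each line $\spn(Z_i)$, $i\in S$. Over $\mathbb C$ it acts transitively on $U$, with connected stabilizers. Let $D_j\subset\Gr(k,d)$ be the Zariski closure of the image of the cell of $C_j$. Applying $h_j\in\mathcal H$ to the private rows of $C_j$ replaces $D_j$ by $D_jh_j$, and leaves the other hypersurfaces unchanged.

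\emph{The edge.} The stabilizer of $Y$ acts on the cotangent space $Y\otimes(\R^d/Y)^*$ through $\mathrm{GL}(Y)$ and the stabilizer of $\sigma$ independent lines in $\R^d/Y$. A nonzero subspace of $(\R^d/Y)^*$ that is invariant under the latter group, and annihilates none of the lines, is the whole space. By (2), the orbit of $\ell_j$ therefore spans the cotangent space. Choosing the $h_j$ successively in this stabilizer, near the identity, we make $\ell_1,\dots,\ell_M$ independent.

For all nearby $Z'$ the equations $f_1=\dots=f_M=0$ now define a smooth arc, along which (2) persists. Let $\Gamma$ be its Zariski closure. Choose the translates $h_j$ general. By Kleiman's theorem \cite{Kle}, every $D_j$ is then smooth at a general point of the arc. Near that point the amplituhedron is $\bigcup_j\{f_j\geq0\}$, by Lemma \ref{lem:stable}. Inductively, it has a face that is locally
\[ \{f_1=\dots=f_s=0,\ f_{s+1},\dots,f_M\leq0\},\qquad s=1,\dots,M. \]
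For $s=M$ this is an edge on $\Gamma$.

\emph{The genus.} The variety $\{(y,h):y\in D_jh_j\text{ for all }j\}\subset U\times\mathcal H^M$ is irreducible, since $U$ is homogeneous with connected stabilizers. So for general $h$, all components of $U\cap\bigcap_jD_jh_j$ are curves of the same genus. Suppose they are rational, and let $D'_j$ be any limits of translates of the $D_j$. Then every one-dimensional component of $U\cap\bigcap_jD'_j$ is rational. Indeed, being locally cut out by $M$ equations, it lies in a limit of general intersections, and limits of rational curves have only rational components.

We exhibit limits that contradict this. Let $\varphi:U\to\Gr(k,d-\sigma)$ be the projection from $W$. Its fibers are affine spaces of dimension $k\sigma$. By the Borel fixed point theorem, $D_j$ has a limit that is fixed by a Borel subgroup of $\mathcal H$. This subgroup contains $\mathrm{Hom}(\mathbb C^d/W,W)$, which is transitive on the fibers of $\varphi$. Also, the complement of $U$ has codimension at least two. So on $U$ the limit is supported on the preimage of a Schubert divisor.

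Take the first $M'=k(m-\sigma)-1$ of the $D'_j$ to be general translates of these limits. They cut out $\varphi^{-1}(\Gamma_0)$, where $\Gamma_0$ is a smooth curve by \cite{Kle}. By adjunction, its canonical bundle is $\mathcal O(e)$ with
\[ e=M'-(d-\sigma)=(k-1)(m-\sigma-1)-2\geq0. \]
So its components have positive genus. Fix $y\in\varphi^{-1}(\Gamma_0)$. By the spanning property above, the remaining $k\sigma$ hypersurfaces have translates that are smooth at $y$ and cut the fiber of $\varphi$ transversally there. The component of the intersection through $y$ is a curve dominating a component of $\Gamma_0$, a contradiction.

Thus, for a dense set of nearby $Z'$, the arc lies neither on a rational curve nor in the singular locus of any $D_j$. Degrees are bounded by B\'ezout's theorem, so this set is semi-algebraic. Hence it has nonempty interior.
\end{proof}

\section{From folds to reflex points}\label{sec:5}

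A \emph{block} of $C$ is a maximal interval $B$ on which $c_i=t_i\theta_B$, with $t_i>0$ and $\theta_B\neq0$. A vector $v\in T$ \emph{moves} $B$ if it changes $(t_i)_{i\in B}$, up to scaling, to first order. The block containing $n$ is called \emph{final}.

\begin{definition}\label{def:fold}
A supported pair $(Z,C)$ is a \emph{fold} if $[n]$ is a union of at most $d$ blocks, each of size at most $m-1$, and the following hold.
\begin{itemize}
\item[(F1)] The Hessian takes a negative value.
\item[(F2)] Let $B,B'$ be adjacent blocks. Then $\theta_B,\theta_{B'}$ are independent, and the other blocks span $\R^k$. If $|B|\leq2$, then $\theta_{B'}\cdot\sum_{i\in B}t_iw_i>0$.
\item[(F3)] Let $0\neq v\in V$. The vectors $\theta_B$ of the non-final blocks moved by $v$ span $\R^k$, and $v$ has nonzero slide on the last pair of some non-final block.
\item[(F4)] We have $(k-1)(m-\sigma-1)\geq2$, where $\sigma$ is the size of the final block, plus the number of other blocks of odd size, plus $\dim V-1$.
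\end{itemize}
\end{definition}

By (F2) for singletons and (S2) for larger blocks, we have
\begin{equation}\label{eq:anchor}
\theta_B\cdot w_i>0\quad\text{whenever $i\notin B$ is adjacent to $B$.}
\end{equation}
This remains true after merging pairs.

\begin{proposition}\label{prop:fold}
If there is a fold for $(k,m)$, then for every sufficiently large $n$ some positive $n\times d$ matrix has a reflex point.
\end{proposition}
\begin{proof}
\emph{Step 1: making $Z$ positive.} By (F3) we can \emph{mark} the last pairs of some non-final blocks so that their slides are coordinates on $V$. Choose a minimal coordinate subspace on which $H$ takes a negative value, and merge the marked pairs whose slides vanish on it. We call this \emph{reducing}. In total we will merge at most $\dim V-1$ marked pairs in this way.

After reducing, all proper principal submatrices of $H$ are positive semidefinite, so $\det H<0$. Complete $\ell$ to coordinates on $\R^{k\times d}$. Then $C$ is a nondegenerate critical point of $\omega$ on a smooth level set in $\Pi$ of the other coordinates. So it persists when we perturb $Z$ to a positive matrix. Sharpness, (F1), the spanning condition in (F3), \eqref{eq:anchor} and the choice of coordinates persist too. Rescale the rows so that all $t_i=1$.

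\emph{Step 2: isolating $C$.} Adding up the two rows of each marked pair gives a positive matrix $Z^\flat=EZ$, with a facet point $C^\flat$ such that $C=C^\flat E$. Let $G_\tau$ be block diagonal, with blocks $\exp(-\tau L)$, where $L$ is the Laplacian of a path. These blocks are TP and doubly stochastic, and they tend to constant matrices as $\tau\to\infty$. Multiplication by $G_\tau$ preserves nonnegativity, fixes $C^\flat$, and preserves its cell locally. So $C^\flat$ is a facet point for $G_\tau Z^\flat$.

The fibers $\F_{G_\tau Z^\flat}(Y)$ are uniformly bounded for large $\tau$, by Lemma \ref{lem:bound}. If $C'_\tau$ lies in this fiber, any limit of $C'_\tau G_\tau\in\F_{Z^\flat}(Y)$ has constant columns on each block. The block sums of the rows of $Z^\flat$ are independent, as there are at most $d$ of them. So the limit is $C^\flat$. Since a facet point is isolated in its fiber, $\F_{G_\tau Z^\flat}(Y)=\{C^\flat\}$ for large $\tau$.

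Let $E'$ be the transpose of $E$ with columns scaled to sum one, so $EE'=\mathrm{id}$. Choose $G$ near $E'G_\tau E$, block diagonal with TP blocks and column sums one, and replace $Z$ by $GZ$. We have $CG=C$, and $v\mapsto vG^{-1}$ identifies the old and new spaces $V$. It preserves the Hessian and the set of moved blocks. By Lemma \ref{lem:stable}, $C^\flat$ is a facet point and the only point of the fiber for $EGZ$. So the marked slides are still coordinates. Property \eqref{eq:anchor} still holds. For generic $G$, no $w_i$ vanishes.

Reduce once more. By minimality, an eigenvector $e$ for the least eigenvalue $-\gamma<0$ of $H$ has no zero coordinate. In particular, this eigenvalue is simple.

\emph{Step 3: many facet points.} Write $Z_i=Z^0_i+\eta Z^0_{i+1}$, with $Z^0_{n+1}=0$ and $\eta>0$ small, so that $Z^0$ is positive. Number the marked pairs $\alpha=1,2,\dots$, and for $\alpha=\{i,i+1\}$ put $\kappa_\alpha=Z^0_{i+2}$. By \eqref{eq:anchor}, $\omega_\alpha=\ell(c_\alpha\otimes\kappa_\alpha)>0$.

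Replace each marked pair by one row $p_\alpha=(\tfrac12+x_\alpha,b_\alpha)$. Let $\Psi(Y',p)$ be the function $f_1$ of the facet point for this matrix. It satisfies the hypotheses of Lemma \ref{lem:chain}. Differentiating its vanishing on the cell shows that $\psi(p)=\Psi(Y,p)$ has $\partial\psi/\partial b_\alpha=-\omega_\alpha$ at the base point, and that $\psi=-H(x)+O(|x|^3)$ for $b=0$.

For $\alpha\geq2$ put $b_\alpha=\phi_\alpha(x_\alpha)=\gamma x_\alpha^2/\omega_\alpha$. Solving $\psi=0$ for $b_1$ gives
\[ \omega_1b_1=\gamma x_1^2-\bigl(H(x)+\gamma|x|^2\bigr)+O(|x|^3). \]
The form in parentheses is positive semidefinite with kernel $\R e$, so it is definite on $x_1=0$. For fixed $x_1=s$, therefore, $b_1$ has a unique local maximum $\phi_1(s)=\gamma s^2/\omega_1+O(s^3)$. It is attained on a smooth curve $p(s)$ tangent to $e$. All $\phi_\alpha$ are strictly convex near $0$, and locally
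\begin{equation}\label{eq:flat}
\psi\leq0\ \text{ on }\ \{b_\alpha\geq\phi_\alpha(x_\alpha)\text{ for all }\alpha\},\quad\text{with equality exactly on the curve }p(s).
\end{equation}
Choose small distinct $s_1,\dots,s_M$. Replace the pair $\alpha$ by a short strictly convex chain, consisting of the points $p_\alpha(s_j)$ and of extra points just above the graph of $\phi_\alpha$. We require both ends of each chain to be extra points. Their number is otherwise arbitrary, which accounts for all large $n$. In the basis $Z^0_i,Z^0_{i+1},Z^0_{i+2}$ the chain is a TP matrix. Consecutive rows or chains overlap in at most one basis vector. So the new matrix is $Z'=G'Z^0$ with $G'$ TN, and it is nonnegative.

By Lemma \ref{lem:bound} and (F2), $\F_{Z'}(Y)$ stays bounded as the chains shrink. By Step 2, the contraction of any $C'\in\F_{Z'}(Y)$ is then near $C$. Lemma \ref{lem:chain} and \eqref{eq:flat} give $0\geq\psi(\bar p)\gtrsim\dist(C'',\Pi)$. So $C''\in\Pi$ and $\bar p$ is on the curve $p(s)$. By strict convexity, $C'$ uses only the row $p_\alpha(s_j)$ of each chain, for a single $j$. Conversely, $\psi(p(s_j))=0$ gives exactly one such matrix $C_j$.

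By \eqref{eq:flat}, the differential of $\psi$ at $p(s_j)$ is negative in the direction of every other point of each chain. So for nonnegative $C'$ near $C_j$,
\[ \Psi(C'Z',p(s_j))\gtrsim\dist(C'',\Pi)+\textstyle\sum|c'_x|, \]
where the sum is over the chain rows that $C_j$ does not use. The right side controls the distance to the cell of $C_j$. Thus $C_j$ is a facet point. Apply Lemma \ref{lem:tune}, with the heights of the points $p_1(s_j)$ as parameters. We obtain a positive matrix, again called $Z$, whose fiber consists of $M$ facet points. Each has a private row in every marked block.

\emph{Step 4: removing shared rows.} Let $\{i,i+1\}$ be a pair of shared rows in a non-final block, with \emph{distinct} ratios $a_j$ in the $C_j$. Suppose that row $i+2$ is unused, or is the first row of the next block. By (S2) or \eqref{eq:anchor}, we may normalize $\ell_j(c\otimes Z_{i+2})=1$, where $c$ is the sum of the two columns in $C_j$. Put $\kappa=Z_{i+2}$. Replace the pair by a chain of $2M+2$ points $(a,\varepsilon a^2)$, chosen as follows. Each $a_j$ lies strictly between two consecutive points, these $M$ segments are disjoint, and the two ends of the chain belong to none of them. The new matrix is $GZ$ with $G$ TN.

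Each $Y'$ near $Y$ is uniquely $C^*Z+b_j(Y')\,c^*\otimes\kappa$, with $C^*$ near $C_j$ in its cell and $c^*$ the sum of the two columns of $C^*$. Let $a_j(Y')$ be the ratio of $C^*$, and let $\chi_j$ be the affine function agreeing with $a^2$ at the ends of the $j$th segment. Put $f'_j=b_j-\varepsilon\chi_j(a_j)$. Lemma \ref{lem:chain}, applied to $\Psi=b_j(Y')-b$, shows for small $\varepsilon$ that
\[ f'_j(C'GZ)\gtrsim\dist(C'',\Pi_j)+\varepsilon\textstyle\sum_x\mu_x\bigl(a_x^2-\chi_j(a_x)\bigr) \]
whenever $C''$ is near $C_j$. Here we used $a_j(C'GZ)=\bar a+O(\dist(C'',\Pi_j))$, which follows from \eqref{eq:chain}. The summands are nonnegative, and their coefficients vanish only at the ends of the $j$th segment. The estimate is uniform under small changes of $Z$.

Move one private row of each $C_j$ by $O(\varepsilon)$ to achieve $f'_j(Y)=0$. By Lemma \ref{lem:bound}, each point of the new fiber has its contraction near some $C_j$. So the fiber consists of $M$ facet points, the $j$th of which uses only the $j$th segment of the chain. Lemma \ref{lem:tune} makes the matrix positive again. We have replaced the shared pair by private and unused rows.

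First apply this to the unmarked non-final blocks moved by $e$. On such a block the weights of the $C_j$ are pairwise non-proportional, since the $s_j$ are small and distinct. A generic small linear change of the rows of the block makes the ratios of its last pair distinct. After these replacements, the private columns of each $C_j$ span $\R^k$, by (F3). From then on we can perturb any ratio of any $C_j$, restoring $C_jZ=Y$ by moving its private rows. So we can treat all remaining pairs in the non-final blocks, working from right to left.

At most $\sigma$ shared rows remain. The covectors $w_i$ at these rows have changed only slightly since Step 2, so they are nonzero. By (F4), $Y$ is a reflex point.
\end{proof}

\section{The amplituhedron is not a positive geometry}\label{sec:6}

It remains to construct folds. All of ours lie in cells that come from cyclic configurations of flags, as in \cite{FG}.

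Let $U_1,\dots,U_g$ be complete flags in $\R^k$, with $g\geq3$, such that cyclically consecutive flags are transverse. Consider the lines $L_{i,j}=U_i^j\cap U_{i+1}^{k+1-j}$, and note that $L_{i,k}=L_{i+1,1}$. Let $C$ be nonnegative, with nonzero columns running cyclically through all these lines, repetitions allowed. The columns $t_x\theta$ on one line form a \emph{class}. A \emph{bridge} is a vector equal to $t_x\theta'$ on an initial or final segment of a class and zero elsewhere. Here $\theta'$ is a column of the neighboring class on that side. For the classes on $L_{i,1}$ we allow only proper segments.

\begin{lemma}\label{lem:flags}
Near $C$, its cell is obtained by moving the flags and rescaling the columns, and it has dimension $n+g\binom k2$. A linear form that vanishes on $T$ and is positive on all bridges is sharp. For the classes on $L_{i,1}$, it suffices to test one of any two complementary segments.
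\end{lemma}
\begin{proof}
A cyclic interval of columns either meets all of $L_{i,1},\dots,L_{i,k}$ for some $i$, or spans some $U_i^j$, or lies on distinct lines $L_{i,j}$ for a single $i$. Its rank is thus constant in our family. Conversely, these ranks recover the flags. This gives the first claim.

Let $v$ satisfy the inequalities in (S3), and fix $U=U_i$. Say that columns on $L_{i,j}$ (right) and on $L_{i-1,k+1-j}$ (left) have \emph{level} $j$. Multiply the left columns of level $j$, and the corresponding columns of $v$, by $(-1)^{j-1}$. A minor with one column of each level is then the determinant taken in order of level. So we can scale all columns of level $j$ by positive numbers to agree modulo $U^{j-1}$. Subtracting from $v$ an element of $\mathfrak{gl}_kC$, assume that $v$ vanishes on one column of each level.

We show inductively that $v_x\in U^{j+1}$ for $x$ of level $j$. Take $x<x'$ of level $j$. Add one column of each lower level, and one of each higher level except a level $l$. This minor vanishes. By induction, its differential is a multiple of the determinant in $\R^k/U^j$ of $v_{x'}-v_x$ and the higher columns. If $l>j+1$, choosing the column of level $j+1$ on the left or on the right gives opposite inequalities. Hence $v_{x'}-v_x\in U^{j+1}$, which completes the induction. The case $l=j+1$ shows that $v_x\in U^{j+1}/U^j$ is weakly increasing in $x$, in the direction of the right columns of level $j+1$.

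Modulo constants, each step of this increasing function is produced by a bridge. That bridge has no effect on the functions for other levels or other flags. Subtracting a nonnegative combination of bridges, we make all these functions constant. The remainder is then induced by moving the flags and rescaling, so it lies in $T$. Now (S3) applies. Complementary segments on $L_{i,1}$ produce the same step.
\end{proof}

We treat even $m$ first. The rational functions in the next proof are modeled on the discrete exponentials of \cite{Ken}.

\begin{proposition}\label{prop:even}
There are folds for $(k,m)=(4,6)$, for $(3,8)$, and for $(2,m)$ with $m\geq10$ even.
\end{proposition}
\begin{proof}
\emph{The matrices.} Put $g=m/2$. Choose real numbers $\alpha_1<\beta_1<\alpha_2<\dots<\alpha_g<\beta_g$, and set
\[ X_i=\alpha_i-\lambda,\quad X_{g+1}=-X_1,\quad D_i=\beta_i-\lambda,\quad q=(1+\lambda^2)^g. \]
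Let $A=\prod_{i\leq g}X_i$, $D=\prod D_i$ and $Q=AD/q$. Each $D_i$ is a positive combination of $X_i$ and $X_{i+1}$, and $Q'(\alpha_i)<0$. Identify $\R^k$ with the polynomials of degree less than $k$ in a second variable $\mu$. For $1\leq j\leq k$ and $0\leq l\leq k$, put
\[ \theta_{i,j}=(X_i^{k-j}X_{i+1}^{j-1})(\mu),\qquad F_{i,j}=\frac{\Delta_i}{X_i^{k+1-j}X_{i+1}^j},\qquad R_{i,l}=\frac1{D_iX_i^{k-l}X_{i+1}^l}, \]
where $\Delta_i=\alpha_{i+1}-\alpha_i$ for $i<g$ and $\Delta_g=\alpha_g-\alpha_1$. With $u_i=X_i(\mu)/X_i(\lambda)$, a geometric sum gives
\begin{equation}\label{eq:tele}
\sum_j\theta_{i,j}(\mu)F_{i,j}(\lambda)=\frac{u_i^k-u_{i+1}^k}{\lambda-\mu},\qquad\text{hence}\qquad\sum_{i,j}\theta_{i,j}F_{i,j}=0.
\end{equation}
Let $C$ have the columns $\theta_{i,j}$, in lexicographic order, each taken twice. They are the control points of a Bernstein basis after de Casteljau subdivision, which is a TN operation. So $C$ is nonnegative. Lemma \ref{lem:flags} applies, with $U_i^j$ the multiples of $X_i(\mu)^{k-j}$.

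By \cite{CS}, we have $R_{i,l}=\int_0^1B_{i,l}(x)X^{-k-1}dx$ with $X=(1-x)X_i+xX_{i+1}$. Here $B_{i,0},\dots,B_{i,k}$ are positive multiples of the consecutive B-splines for a knot sequence $0^k,x_i,1^k$. They are linearly independent, and their collocation matrices are TN \cite{dB}. Let $\Lambda(X)\in\R^d$ be the vector of monomials of degree $d-1$ in the two coefficients of $X$, divided by $|X(\sqrt{-1})|^{2k+m}$. Put $\bar Z_{i,l}=\int_0^1B_{i,l}\Lambda(X)\,dx$. The path $X_1,\dots,X_{g+1}$ makes exactly a half turn. So $\bar Z$ is positive, by Cauchy--Binet for integrals and the Vandermonde determinant.

The derivatives of $X^{-k-1}$ of order less than $g$ at $\lambda=\pm\sqrt{-1}$ are linear in $\Lambda(X)$. So some linear map $\R^d\to\R[\lambda]/(q)$ sends each $\bar Z_{i,l}$ to $R_{i,l}$. Each $F_{i,j}$ is a positive combination of $R_{i,j-1}$ and $R_{i,j}$. Split it as a sum of two non-proportional positive combinations, the one nearer to $R_{i,j-1}$ first. This gives functions $R_x$, one for each column of $C$. Let $Z_x$ be the same combinations of the $\bar Z_{i,l}$. Then $Z$ is nonnegative and $CZ$ has rank $k$.

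\emph{Sharpness.} For a $k\times n$ matrix $v$, put
\[ \Phi_v(\lambda,\mu)=\sum_xv_x(\mu)R_x(\lambda),\qquad N_i(v)=-\Res_{\lambda=\alpha_i}Q(\lambda)\Phi_v(\lambda,\lambda),\qquad\omega=\sum_iN_i. \]
By the residue theorem, $\omega(v)$ is the sum of the residues at the zeros of $q$. So it has the form $\ell(vZ)$. For $v\in T$, choose operators $\mathsf n_i\in\mathfrak{gl}_k$ that induce the motion of $U_i$. By \eqref{eq:tele}, $\Phi_v=\Phi_{v-\mathsf n_iC}$. In the latter sum, a term of level $j$ vanishes to order at least $k-j$ at $\mu=\alpha_i$, and has a pole of order at most $k+1-j$ at $\lambda=\alpha_i$. Hence $N_i(v)=0$.

Let $x$ belong to the pair $(i,j)$. On the diagonal, $\theta_{i,j+1}R_x$ has a double pole at $\alpha_i$ with positive leading coefficient, and no pole at $\alpha_{i+1}$. So $\theta_{i,j+1}\cdot w_x>0$, and symmetrically $\theta_{i,j-1}\cdot w_x>0$, whenever these are defined. By Lemma \ref{lem:flags}, $\omega$ is sharp. There are $g(k-1)+1\leq d$ blocks, of sizes two and four, and (F2) holds.

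\emph{The kernel.} For $v\in V$ we have $\Phi_v=qP/(A^kD)$, where $P$ has bidegree at most $((g-1)(k-1)-2,\,k-1)$. By the orders just computed, $P$ has multiplicity at least $k-1$ at each $(\alpha_i,\alpha_i)$. Taking the residue at $\beta_i$, we see that the slides of the pairs $(i,j)$ are nonzero multiples of the coefficients of $P(\beta_i,\mu)$ in the basis $\theta_{i,j}$.

If $P=0$, all slides vanish, so the rows of $v$ are linear relations among the $F_{i,j}$. Comparing principal parts shows that such a relation is determined by its coefficients for $i=1$. Hence $v\in\mathfrak{gl}_kC$, and $vZ=0$ forces $v=0$. So $v\mapsto P$ is injective. Counting zeros on the diagonal gives the possible $P$:
\begin{itemize}
\item For $k=2$, we have $P=(\lambda-\mu)L(\lambda)$ with $\deg L\leq g-4$. The dimension is $g-3$.
\item For $(k,g)=(4,3)$ or $(3,4)$, we have $P=(\lambda-\mu)^{k-2}P_1$, where $P_1$ has bidegree $(g-1,1)$ and vanishes at the points $(\alpha_i,\alpha_i)$. The dimension is $g$.
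\end{itemize}
In each case the dimension equals $\dim\Pi-(kd-1)$, which is a lower bound for $\dim V$. So every such $P$ occurs, $TZ=\ker\ell$, and $(Z,C)$ is supported. Condition (F4) holds with $\sigma=\dim V+1$.

We check (F3). Suppose first that $P=(\lambda-\mu)^{k-1}L(\lambda)\neq0$, so that $\deg L\leq g-2$. Then $L(\beta_i)\neq0$ for some $i<g$, and all $k$ pairs $(i,j)$ slide. This covers $k=2$. It also covers the case where some $P_1(\beta_i,\mu)$ is zero, since $P_1/D_i$ then vanishes on the diagonal. In the remaining case, each $P(\beta_i,\mu)$ is nonzero with a root of multiplicity at least $k-2$ at $\beta_i$. So for every $i$, at least $k-1$ pairs $(i,j)$ slide. If the sliding $\theta_{1,j}$ and $\theta_{2,j}$ lie in one hyperplane, expanding one basis in the other shows that it consists of the multiples of $X_2$. But some pair $(3,j)$ with $j<k$ slides, and $\theta_{3,j}$ is not a multiple of $X_2$.

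\emph{The Hessian.} Let $C(s)\subset\Pi$ have velocity $v$ and flags $g_i(s)U_i$, with $g_i(s)=1+s\mathsf n_i+\cdots$. Then $N_i(g_i(s)^{-1}C(s))=0$, and $N_i$ vanishes on $\mathfrak{gl}_kC$. The terms of order $s^2$ give
\begin{equation}\label{eq:hess}
H(v)=\sum_iN_i(\mathsf n_iv).
\end{equation}
For a function $\Phi$, define the operator $K_z(\Phi):\theta\mapsto\Res_{\nu=z}\Phi(\nu,\mu)\theta(\nu)$. Let $\Phi_i$ be the part of $\Phi_v$ coming from the pairs $(i,j)$. By \eqref{eq:tele}, the same part of $\Phi_C$ has $K_{\alpha_i}=-\mathrm{id}$. A term with $v_x\in U_i^j$ at level $j$ gives an operator preserving $U_i$. So we may take $\mathsf n_i=-K_{\alpha_i}(\Phi_i)$. The residue theorem for $\Phi_i$ then yields
\begin{equation}\label{eq:n}
\mathsf n_i=\mathsf n_{i+1}+K_{\beta_i}(\Phi_v)+K_{\alpha_{i+1}}(\Phi_v).
\end{equation}
Adding one operator $\mathsf n$ to all $\mathsf n_i$ changes \eqref{eq:hess} by $\ell(\mathsf nvZ)=0$.

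Take $P=(\lambda-\mu)^{k-1}(1+\tau\lambda)$, which occurs in all our cases. Put $f=(1+\tau\lambda)/A^{k-1}$ and $r_i(\nu)=\Res_{\lambda=\alpha_i}(\lambda-\nu)^{2k-2}f(\lambda)$. Then \eqref{eq:hess} and \eqref{eq:n} give
\[ H=(-1)^k\sum_i\sum_{z>\alpha_i}\Res_{\nu=z}\frac{r_i(\nu)f(\nu)}{Q(\nu)}, \]
where $z$ runs over the points $\alpha_j,\beta_j$. Now let $(\alpha_1,\beta_1,\alpha_2)=(-\varepsilon,0,\varepsilon)$ with $\varepsilon\to0$, the other points being fixed and positive. The sum $r_1+r_2$ stays bounded, so the terms with $z>\alpha_2$ contribute $O(1)$. Since $r_1$ vanishes to order $k$ at $\alpha_1$, the remaining terms form the integral of $r_1f/Q$ over a small fixed circle around $0$. On this circle,
\[ r_1=c\,\varepsilon^{3-2k}(\nu^{2k-2}+O(\varepsilon)),\qquad \frac fQ\longrightarrow\pm\frac{(1+\tau\nu)\,h(\nu)}{\nu^{2k+1}},\qquad h=\frac q{\prod_{i=3}^gX_i^k\prod_{i=2}^gD_i}. \]
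The constant $c$ is independent of $\tau$ and is a nonzero multiple of $\Res_{a=-1}(a^2-1)^{1-k}\neq0$. Thus $\varepsilon^{2k-3}H$ tends to $\pm c\,(h''(0)/2+\tau h'(0))$. As $h'(0)>0$, this is negative for suitable $\tau$, and (F1) holds for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:odd}
There are folds for $(k,m)=(2,m)$ with $m\geq7$ odd.
\end{proposition}
\begin{proof}
Use the construction above with $k=2$ and $g=(m+1)/2\geq4$. Only the proof of (F1) required $g\geq5$. Put $Z_0=D_1(\alpha_1)\bar Z_{1,0}-D_g(\alpha_1)\bar Z_{g,2}$. The corresponding function $R_0$ is a nonzero multiple of $1/(D_1D_gX_1)$. Its poles are simple, so $\ell$ vanishes on $\R^2\otimes Z_0$.

Since $\bar Z$ has an even number of columns, placing $Z_0$ before its first row gives a nonnegative matrix. So $Z$ modulo $Z_0$ is nonnegative. Counting sign changes shows $Z_0\notin Y$. Thus $(Z\bmod Z_0,C)$ is supported, with the same $\omega$. Its kernel has gained two dimensions. As before, it corresponds bijectively to the functions
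\[ \Phi_v=\eta(\mu)R_0+(\lambda-\mu)L(\lambda)\,q/(A^2D),\qquad\deg\eta\leq1,\quad\deg L\leq g-4. \]
The last pair $(g,2)$ slides for $L=0$ and $\eta=X_1$. Merge it. Now $\dim V=g-2$, and the blocks have sizes $2,4,\dots,4,1$. So (F2) holds, and (F4) holds with $\sigma=g-2$.

If $L\neq0$, then $L(\beta_i)\neq0$ for some $1<i<g$, and both pairs $(i,j)$ slide. The vectors in $V$ with $L=0$ are the multiples of the vector $v_0$ with $\eta=X_g$. For it, both pairs $(1,j)$ slide. This proves (F3).

Let $v_1\in V$ have $L=1$. The term $\eta R_0$ contributes nothing to any $N_i(\mathsf nv)$. So \eqref{eq:hess} gives $H(v_1+\tau v_0)=H(v_1)+\tau\sum_iN_i(\mathsf n_iv_1)$, where the $\mathsf n_i$ belong to $v_0$. By \eqref{eq:n} we may take $\mathsf n_2=\dots=\mathsf n_g=0$ and $\mathsf n_1=K_{\beta_1}(X_g(\mu)R_0)$. The coefficient of $\tau$ is then a nonzero multiple of
\[ \Res_{\lambda=\alpha_1}\frac{X_g(\lambda)(\lambda-\beta_1)}{A(\lambda)}\neq0. \]
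Hence (F1) holds.
\end{proof}

\begin{proposition}\label{prop:five}
There is a fold for $(k,m)=(3,5)$.
\end{proposition}
\begin{proof}
Consider the triangle with vertices $A_1=(-1,1,1)$, $A_2=(1,-1,1)$, $A_3=(1,1,-1)$. Its edge midpoints are the unit vectors $e_a$, and its edges have equations $\lambda_1=(0,1,1)$, $\lambda_2=(1,0,1)$, $\lambda_3=(1,1,0)$. Write $\R^8=\R^3\oplus\langle f_1,\dots,f_5\rangle$, and put $y_1=(3,1,1)$, $y_2=(1,3,1)$, $y_3=(1,1,3)$. Define $Z$ and $c_i=t_i\theta_i$ as follows.
{\small\[
\begin{array}{r|c|c|c|c||r|c|c|c|c}
i&Z_i&\theta_i&t_i&w_i&i&Z_i&\theta_i&t_i&w_i\\\hline
1&(3,2,0)&e_3&6/5&(-3,-2,0)&9&y_3+f_3&e_1&1&(0,-1,-2)\\
2&(2,3,0)&e_3&1/5&(-2,-3,0)&10&f_3+f_4&A_3&3&(1,1,2)\\
3&y_2+f_1&e_3&1&(-2,-3,0)&11&y_3+f_4&e_2&1&(-1,0,-2)\\
4&f_1&A_2&1&(-1,0,1)&12&(2,0,3)&e_2&4/5&(-2,0,-3)\\
5&f_2&A_2&4&(1,\frac32,\frac12)&13&(3,0,2)&e_2&4/5&(-3,0,-2)\\
6&y_2+f_2&e_1&1&(0,-\frac32,-\frac12)&14&y_1+f_5&e_2&1&(-1,0,0)\\
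7&(0,3,2)&e_1&7/10&(0,-3,-2)&15&f_5&A_1&3&(2,1,1)\\
8&(0,2,3)&e_1&7/10&(0,-2,-3)&&&&&
\end{array}
\]}%
The six rows in $\R^3$ form a convex hexagon, with the $y_a$ on three of its edges. Rows $3$--$6$ have nonnegative maximal minors both in the coordinates $(y_2,f_1,f_2)$ and in $(f_1,f_2)$. The same holds for rows $9$--$11$ with $(y_3,f_3,f_4)$. Also $Z_{14}\wedge Z_{15}=y_1\wedge f_5$. Laplace expansion now shows that $Z$ is nonnegative. The $f$-coordinates show that $CZ$ has rank three. Lemma \ref{lem:flags} applies to the flags $e_a\in\ker\lambda_a$, so $\dim\Pi=24=kd$.

The $w_i$ are the images of the $Z_i$ under the linear map that is $-\mathrm{id}$ on $\R^3$ and sends $f_1,\dots,f_5$ to $w_4,w_5,(1,0,1),(0,1,1),w_{15}$. This defines $\ell$. We have $\theta_i\cdot w_i=0$. The block sums $\sum t_iw_i$ are $-6\lambda_a$ at $e_a$, and $3\lambda_a+3\lambda_b$ at the vertex on the edges $a,b$. So $\omega$ vanishes on $T$.

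On the blocks of $e_3,e_1,e_2$, the values of $w_i$ at the preceding vertex are $(1,-1,-1)$, $(1,1,-1,-1)$ and $(1,1,-1,-1)$, with weighted sum zero. Moreover $e_3\cdot w_4=e_1\cdot w_5=1$. Together with the block sums, this shows that $\omega$ is positive on all bridges and that (F2) holds.

We compute $V$, writing dots for derivatives. The $f$-coordinates give
\[ \dot c_3+\dot c_4=\dot c_5+\dot c_6=\dot c_9+\dot c_{10}=\dot c_{10}+\dot c_{11}=\dot c_{14}+\dot c_{15}=0. \]
Applying $\lambda_1$ and $\lambda_2$, and using the collinearities, shows that edges $1$ and $2$ do not move. After normalizing, the solutions are
\begin{gather*}
\dot e_1=(0,-\zeta,\zeta),\quad\dot e_2=(-\zeta,0,\zeta),\quad\dot e_3=(\xi,\eta,0),\\
\dot A_1=3(\xi+\eta)e_2,\quad\dot A_2=-(\xi+\eta)e_1,\quad\dot A_3=0,\qquad\dot t_4=-\dot t_3=\eta,\\
\dot t_5=\dot t_9=-\dot t_{10}=\dot t_{11}=\dot t_{15}=-\zeta,\quad\dot t_6=\zeta+4(\xi+\eta),\quad\dot t_{14}=\zeta-9(\xi+\eta).
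\end{gather*}
Let $p_a=\sum t_iZ_i$, summed over the two rows in $\R^3$ of the block $e_a$. Thus $p_1=(0,\frac72,\frac72)$, $p_2=(4,0,4)$, $p_3=(4,3,0)$, and $\dot p_a$ is any vector with $a$th entry zero. The $\R^3$-coordinates give
\[ -\sum e_a\otimes\dot p_a=\sum\dot e_a\otimes p_a+(\dot c_3+\dot c_6)\otimes y_2+(\dot c_9+\dot c_{11})\otimes y_3+\dot c_{14}\otimes y_1. \]
This is solvable exactly when the diagonal of the right side vanishes, that is,
\[ 9\xi+4\eta=8\zeta,\qquad 9\xi+3\eta=-\tfrac{15}2\zeta,\qquad\eta=\tfrac{31}2\zeta. \]
So $V$ is spanned by the solution $(\zeta,\xi,\eta)=(2,-12,31)$, which has $\dot p_1=(0,-156,-44)$, $\dot p_2=(358,0,159)$ and $\dot p_3=(11,74,0)$. Hence $(Z,C)$ is supported. The blocks $e_3,A_2,e_1$ move, and the pair $\{4,5\}$ slides. This gives (F3), and (F4) holds with $\sigma=3$.

For the Hessian, move all $t_i$ and $\theta_i$ linearly, except that staying in the cell requires $A_1(s)=A_1+(57s-190s^2+\cdots)e_2$. The blocks contribute as follows.
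\[
\begin{array}{c|ccccc}
&e_3&A_2&e_1&e_2&A_1\\\hline
\dot\theta&(-12,31,0)&(-19,0,0)&(0,-2,2)&(-2,0,2)&(0,57,0)\\
\sum\dot t_iw_i&(51,19,0)&(-33,-3,30)&(0,41,9)&(-187,0,-155)&(-4,-2,-2)\\
\text{product}&-23&627&-64&64&-114
\end{array}
\]
The second order term of $A_1(s)$ adds $-190\cdot3$. In total $H=490-570=-80<0$.
\end{proof}

We can now prove the main result.

\begin{theorem*}
For $k\geq2$ and $m\geq5$, with $(k,m)\notin\{(2,5),(2,6),(2,8),(3,6)\}$, for all large $n$, and for $Z$ in a nonempty open set, $\A_{n,k,m}(Z)$ has an edge of positive genus and is not a positive geometry.
\end{theorem*}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:even}, \ref{prop:odd} and \ref{prop:five} give folds for $(3,5)$, $(4,6)$, $(2,7)$, $(3,8)$, and for $(2,m)$ with $m\geq9$. By Propositions \ref{prop:fold} and \ref{prop:genus}, the theorem holds for these pairs.

Suppose it holds for $(k,m)$, with an open set $\mathcal U$ of $n\times d$ matrices. For $Z\in\mathcal U$, the block diagonal matrix $1\oplus Z$ is nonnegative, so it is a limit of positive matrices. Hence, for a nonempty open set of positive $Z'$, the quotient $Z'/Z'_1$ lies in $\mathcal U$ up to a change of basis. By Lemma \ref{lem:face}, each edge of $\A_{n,k,m}(Z'/Z'_1)$ is an edge of $\A_{n+1,k+1,m}(Z')$. Induction on $k$ covers all pairs in the theorem.
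\end{proof}

\end{document}
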